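\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\av}[2]{\langle {#1}\rangle_{#2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The exact range of the transference principle for~$\BMO_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the transference principle between the interval, the line, and the circle holds for the~$\BMO_p$ norm if and only if~$2\leq p\leq 3$. In this range, every function on the interval is equimeasurable with a periodic function of almost the same norm, even if oscillations are taken over all convex bodies in~$\R^n$. Muckenhoupt weights behave in the same way. For every other~$p$, we exhibit an optimization problem whose answers on the circle and on the line differ. We also show that the sharp multiplicative constant in the classical John--Nirenberg inequality on the circle is~$e^{2/e}$, which is less than its value~$\frac12e^{4/e}$ on the interval.
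\end{abstract}

\section{Preliminaries and main results}
\subsection{The~$\BMO_p$ norms and the transference principle}
For a function~$\vf$ and a set~$E$ of finite positive measure, let~$\av{\vf}{E}$ be the average of~$\vf$ over~$E$, and let~$\mu_{\vf|_E}$ be the distribution of~$\vf$ with respect to the normalized Lebesgue measure on~$E$. We fix~$I=[0,1]$ and abbreviate~$\mu_{\vf|_I}$ to~$\mu_\vf$. For~$p\in[1,\infty)$ and~$X=I$ or~$X=\R$, the~$\BMO_p$ seminorm is
\begin{equation}\label{Norm}
\|\vf\|_{p,X}=\sup_{J\subset X}\osc_p(\mu_{\vf|_J}),\qquad
\osc_p(\mu)=\Big(\int|t-\bar\mu|^p\,d\mu(t)\Big)^{\frac1p},\quad \bar\mu=\int t\,d\mu(t),
\end{equation}
where~$J$ ranges over bounded intervals. Functions on the circle~$\T$ are identified with~$1$-periodic functions, and~$\|\vf\|_{p,\T}$ means~$\|\vf\|_{p,\R}$. Put
\begin{equation*}
\D_p(X)=\{\mu_\vf\mid \|\vf\|_{p,X}<1\}.
\end{equation*}
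Clearly,
\begin{equation}\label{Chain}
\D_p(\T)\subset\D_p(\R)\subset\D_p(I).
\end{equation}

Stolyarov and Zatitskiy~\cite{SZ} discovered that a number of extremal problems do not distinguish these three domains. For~$p=2$, their transference principle covers the maximization of one integral functional with the first two moments prescribed (Lemma~3.3 in~\cite{SZ}). For~$p\ne2$, they transfer one particular constant, the exponent in the John--Nirenberg inequality, and point out that a general theory is missing. The method was later extended to classes in which the averages of a vector function avoid a strictly convex subset of~$\R^d$ (see~\cite{SZ2}), and certain non-convex subsets were studied in~\cite{DSZ}. To our knowledge, the case of~$\BMO_p$,~$p\neq2$, has remained open.

The strongest form of the principle is equality in~\eqref{Chain}. It transfers every optimization problem whose objective and additional constraints depend on the distribution only. We determine when it holds.

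\begin{Th}\label{Positive}
Let~$2\leq p\leq3$. For any~$\vf\in\BMO(I)$ and any~$\eps>0$, there is a function~$\psi$ on~$\T$ such that
\begin{equation*}
\mu_\psi=\mu_\vf\qquad\text{and}\qquad\|\psi\|_{p,\T}\leq(1+\eps)\|\vf\|_{p,I}.
\end{equation*}
\end{Th}
One cannot take~$\eps=0$ here, see Remark~\ref{EpsNeeded}. For the remaining~$p$, the principle fails even for a single integral functional.
\begin{Th}\label{Negative}
Let~$p\in[1,2)\cup(3,\infty)$. There is a bounded continuous function~$\Phi\colon\R\to\R$ such that
\begin{equation*}
\sup\big\{\av{\Phi(\psi)}{\T}\;\big|\;\av{\psi}{\T}=0,\ \|\psi\|_{p,\T}\leq1\big\}<
\sup\big\{\av{\Phi(\vf)}{I}\;\big|\;\av{\vf}{I}=0,\ \|\vf\|_{p,\R}<1\big\}.
\end{equation*}
\end{Th}
\begin{Cor}
The three sets in~\eqref{Chain} coincide if and only if~$2\leq p\leq3$.
\end{Cor}
Theorem~\ref{Negative} separates the circle from both the line and the interval. We do not know whether~$\D_p(\R)=\D_p(I)$ when~$p\notin[2,3]$.

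\subsection{The John--Nirenberg inequality on the circle}
The failure of transference is visible in the classical inequality
\begin{equation*}
\big|\{x\in I\mid|\vf(x)-\av{\vf}{I}|\geq\lambda\}\big|\leq C_1e^{-C_2\lambda/\|\vf\|_{1,I}}.
\end{equation*}
Korenovskii~\cite{Korenovskii} found the best exponent~$C_2=\frac2e$, and Lerner~\cite{Lerner} showed that the best~$C_1$ for this exponent is~$\frac12e^{4/e}=2.177\ldots$ By~\cite{SZ}, the exponent is the same on the line and on the circle. Lerner's constant remains sharp on the line (see Remark~\ref{LernerLine}), but not on the circle.
\begin{Th}\label{JN}
For any non-constant~$\psi\in\BMO(\T)$ and any~$\lambda>0$,
\begin{equation}\label{JNCircle}
\big|\{x\in\T\mid|\psi(x)-\av{\psi}{\T}|\geq\lambda\}\big|\leq e^{\frac2e}\exp\Big(-\frac2e\cdot\frac{\lambda}{\|\psi\|_{1,\T}}\Big).
\end{equation}
The factor~$e^{2/e}=2.087\ldots$ cannot be decreased. The exponent~$\frac2e$ cannot be increased, whatever the factor is.
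\end{Th}
\begin{Rem}
Theorems~\ref{Negative} and~\ref{JN} concern the distribution over the whole circle, as does Lemma~3.3 in~\cite{SZ}. The upper bounds use only intervals of length at most one. Hence both theorems also hold for the smaller norm on~$\T$ defined by geometric arcs.
\end{Rem}

\subsection{Several variables and Muckenhoupt weights}
For~$X=I^n$ or~$X=\R^n$, define~$\|\vf\|_{p,X}$ by~\eqref{Norm} with~$J$ ranging over all convex bodies in~$X$. Functions on~$\T^n$ are~$\mathbb{Z}^n$-periodic functions on~$\R^n$. The symbol~$\mu_\vf$ now refers to the cube~$I^n$, and~$\D_p(X)$ is defined as before.
\begin{Th}\label{Convex}
If~$2\leq p\leq3$, then~$\D_p(\T^n)=\D_p(\R^n)=\D_p(I^n)=\D_p(I)$ for every~$n$.
\end{Th}
The Muckenhoupt constants of a positive function~$w$ are
\begin{equation*}
[w]_{A_p(X)}=\sup_{J\subset X}\av{w}{J}\av{w^{-\frac1{p-1}}}{J}^{p-1},\qquad
[w]_{A_\infty(X)}=\sup_{J\subset X}\av{w}{J}e^{-\av{\log w}{J}},
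\end{equation*}
again with convex bodies~$J$. Here no restriction on~$p$ arises.
\begin{Th}\label{Weights}
Let~$1<p\leq\infty$,~$n\in\mathbb{N}$, and~$\eps>0$. For any~$w\in A_p(I)$, there is a weight~$\tilde w$ on~$\T^n$ such that~$\mu_{\tilde w}=\mu_w$ and~$[\tilde w]_{A_p(\R^n)}\leq(1+\eps)[w]_{A_p(I)}$.
\end{Th}

The positive results rest on Theorem~\ref{Main} in Section~\ref{S2}. It strengthens the general theorem of~\cite{SZ}, which builds a function on the circle from a simple martingale. We use the homogenization operation of that paper, an idea its authors attribute to F.~Nazarov. The new observation is that the errors of successive homogenizations do not accumulate, so one may perform infinitely many of them.

In Section~\ref{S3}, we combine Theorem~\ref{Main} with Vasyunin's splitting argument~\cite{Vasyunin}. This is made possible by a concavity property of central moments, Lemma~\ref{Concavity}, which produces the range~$[2,3]$. Sections~\ref{S4} and~\ref{S5} contain the proofs of Theorems~\ref{Negative} and~\ref{JN}. Both use a stopping time lemma on the circle that is a variant of a theorem from~\cite{DSZ}. The facts we need about the rising sun lemma and rearrangements are collected in the appendix.

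\section{Constructing measure preserving maps from filtrations}\label{S2}
\begin{Def}
An interval filtration is a sequence~$\{S_k\}_{k\geq0}$ of finite partitions of~$I$ into non-degenerate intervals, called atoms, such that~$S_0=\{I\}$, each~$S_{k+1}$ refines~$S_k$, and~$\max_{J\in S_k}|J|\to0$. The children of~$J\in S_k$ are the atoms of~$S_{k+1}$ contained in~$J$.
\end{Def}
Let~$\ell_J$ be the normalized Lebesgue measure on~$J$. We regard a function on~$\R$ also as a function on~$\R^n$ that depends on the first coordinate only.
\begin{Th}\label{Main}
Let~$\{S_k\}$ be an interval filtration, let~$n\in\mathbb{N}$ and~$\delta\in(0,1)$. There is a~$1$-periodic Borel map~$T\colon\R\to I$ with~$\mu_T=\ell_I$ that has the following property. For any convex body~$K\subset\R^n$, there are an atom~$J$ and a convex combination~$\sigma$ of the measures~$\ell_{J'}$, where~$J'$ ranges over the children of~$J$, such that
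\begin{equation}\label{TwoSided}
(1-\delta)\sigma\leq\mu_{T|_K}\leq(1+\delta)\sigma.
\end{equation}
\end{Th}
\begin{Rem}
Theorem~2.3 in~\cite{SZ} deals with a measure-valued martingale~$M$ that stops at delta measures after finitely many steps and whose splittings have convex hulls inside an open set~$\mathfrak{W}$. It provides a function on~$\T$ with distribution~$M_0$ whose distributions over intervals stay in a compact subset of~$\mathfrak{W}$. To recover it, realize the atoms of~$M$ as intervals, bisect them after~$M$ stops, and define~$\vf$ by~$M_\infty=\delta_\vf$. The union of the convex hulls is a compact subset of~$\mathfrak{W}$ in a finite dimensional space. So, by~\eqref{TwoSided} with~$n=1$, the function~$\vf\circ T$ is as required for small~$\delta$.

Theorem~\ref{Main} also allows infinite martingales and convex bodies. Its error is multiplicative, which permits unbounded functionals, and~$T$ does not depend on~$\mathfrak{W}$ or on the values of~$M$.
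\end{Rem}
\begin{proof}[Proof of Theorem~\ref{Main}]
Put~$\theta=\frac{\delta}{2n}$. The points~$\frac12(1+\theta)^{-j}$ and~$1-\frac12(1+\theta)^{-j}$,~$j\geq0$, cut~$(0,1)$ into open intervals. We transfer this partition affinely to any bounded open interval~$B$ and call its elements the cells of~$B$. Each cell~$Q$ satisfies
\begin{equation}\label{Whitney}
|Q|=\theta\dist(Q,\partial B).
\end{equation}
The cells of~$\R$ are, by definition, the intervals~$(j,j+1)$,~$j\in\mathbb{Z}$.

\paragraph{Definition of~$T$.} We define open intervals called blocks. Each block of generation~$k$ is labelled by an atom of~$S_k$. The only block of generation~$0$ is~$\R$, and its label is~$I$. Let~$B$ be a block of generation~$k$ with label~$J$. We map~$J$ onto each cell of~$B$ by an increasing affine map. The interior of the image of a child~$J'$ of~$J$ is declared a block of generation~$k+1$ with label~$J'$. The new blocks cover~$B$ up to a countable set. Blocks of generation~$k\geq1$ have length at most~$2^{1-k}$.

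Every~$x$ outside a countable set lies in exactly one block of each generation. Let~$T_k(x)$ be the midpoint of the label of its block of generation~$k$. These labels are nested, so~$T_k$ converges uniformly to a~$1$-periodic map~$T$. We set~$T=0$ on the exceptional set.

Let~$Q$ be a cell of a block with label~$J\in S_k$. By induction on~$l>k$, the blocks of generation~$l$ with a given label~$J'\subset J$ occupy the fraction~$|J'|/|J|$ of~$Q$. Thus~$\mu_{T_l|_Q}\to\ell_J$ weakly, and
\begin{equation}\label{OnCell}
\mu_{T|_Q}=\ell_J.
\end{equation}
In particular,~$\mu_T=\ell_I$.

\paragraph{The choice of~$J$.} Let~$L$ be the interior of the projection of~$K$ onto the first axis. Let~$v(s)$,~$s\in L$, be the~$(n-1)$-dimensional volume of~$K\cap\{x_1=s\}$, with~$v=1$ if~$n=1$. For~$n\geq2$, the function~$v^{1/(n-1)}$ is concave by Brunn's theorem. Hence the sets~$\{v>h\}$ are intervals, and comparison of~$v^{1/(n-1)}$ with a tent function gives
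\begin{equation}\label{Tent}
|L'|\sup_{L'}v\leq n\int_{L'}v\qquad\text{for any interval }L'\subset L.
\end{equation}
Let~$B$ be the block of the largest generation that contains~$L$, and let~$J$ be its label.

\paragraph{Proof of~\eqref{TwoSided}.} Consider a block~$B'$ of the next generation that meets~$L$. Its label~$J'$ is a child of~$J$. Since~$L\not\subset B'$, the interval~$L'=L\cap B'$ shares an endpoint with~$B'$. By~\eqref{Whitney}, all cells of~$B'$ that meet~$L'$ have length at most~$\theta|L'|$. We claim that for any Borel set~$A\subset I$ and any interval~$L''\subset L'$,
\begin{equation}\label{Discrepancy}
\Big||L''\cap T^{-1}(A)|-|L''|\,\ell_{J'}(A)\Big|\leq2\theta|L'|\,\ell_{J'}(A).
\end{equation}
Indeed, by~\eqref{OnCell}, the cells of~$B'$ contained in~$L''$ contribute nothing to the difference. At most two cells~$Q$ are covered partially. For each of them, both~$|L''\cap Q\cap T^{-1}(A)|$ and~$|L''\cap Q|\,\ell_{J'}(A)$ lie between~$0$ and~$|Q|\,\ell_{J'}(A)$.

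We apply~\eqref{Discrepancy} to~$L''=L'\cap\{v>h\}$, integrate over~$0<h<\sup_{L'}v$, and use~\eqref{Tent}:
\begin{equation*}
\Big|\int_{L'\cap T^{-1}(A)}v-\ell_{J'}(A)\int_{L'}v\,\Big|\leq\delta\,\ell_{J'}(A)\int_{L'}v.
\end{equation*}
Summing over~$B'$ and dividing by~$|K|=\int_Lv$, we obtain~\eqref{TwoSided} with~$\sigma=|K|^{-1}\sum_{B'}\big(\int_{L\cap B'}v\big)\ell_{J'}$.
\end{proof}

\section{Proofs of Theorems~\ref{Positive},~\ref{Convex}, and~\ref{Weights}}\label{S3}
Let~$\vf$ be a Borel function on~$I$. Denote by~$\mathcal{M}_\vf$ the convex set of probability measures dominated by a multiple of~$\mu_\vf$.
\begin{Def}\label{Admissible}
A functional~$F\colon\mathcal{M}_\vf\to[0,\infty)$ is admissible for~$\vf$ if
\begin{enumerate}[1\textup)]
\item there is a function~$\omega\geq0$ with~$\omega(\delta)\to0$ as~$\delta\to0$ such that~$\nu\leq(1+\delta)\mu$ implies~$F(\nu)\leq(1+\omega(\delta))F(\mu)$;
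\item for any~$[a,b]\subset I$, the quantity~$F\big(\alpha\mu_{\vf|_{[a,t]}}+(1-\alpha)\mu_{\vf|_{[t,b]}}\big)$ is continuous in~$t\in(a,b)$ and concave in~$\alpha\in[0,1]$.
\end{enumerate}
\end{Def}
\begin{Le}\label{Transference}
Let~$F$ be admissible for~$\vf$, and let~$F(\mu_{\vf|_J})\leq C$ for all intervals~$J\subset I$. For any~$C'>C$ and any~$n$, there is a function~$\psi$ on~$\T^n$ such that~$\mu_\psi=\mu_\vf$ and~$F(\mu_{\psi|_K})\leq C'$ for all convex bodies~$K\subset\R^n$.
\end{Le}
\begin{proof}
Choose~$\delta\in(0,1)$ with~$(1+\omega(\delta))^2C\leq C'$. Put~$\tilde C=(1+\omega(\delta))C$ and~$\eta=\frac{\delta}{1+\delta}$. We claim that any interval~$J\subset I$ splits into intervals~$J_\pm$ such that
\begin{equation}\label{Splitting}
|J_\pm|\geq\eta|J|\qquad\text{and}\qquad F\leq\tilde C\ \text{ on the segment }[\mu_{\vf|_{J_-}},\mu_{\vf|_{J_+}}].
\end{equation}
We follow Vasyunin's argument (Lemma~4 in~\cite{Vasyunin}; see~\cite{ASZ} for an adaptation to other averaging classes). After rescaling,~$J=[0,1]$. Let
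\begin{equation*}
\mu_{t,\alpha}=\alpha\mu_{\vf|_{[0,t]}}+(1-\alpha)\mu_{\vf|_{[t,1]}},
\end{equation*}
so that~$\mu_{t,t}=\mu_{\vf|_J}$. Let~$U_-$ (respectively,~$U_+$) be the set of~$t\in[\eta,1-\eta]$ such that~$F(\mu_{t,\alpha})>\tilde C$ for some~$\alpha<t$ (respectively,~$\alpha>t$). These sets are relatively open. They are disjoint by concavity, since~$F(\mu_{t,t})\leq C$.

For~$\alpha<\eta$, we have~$\mu_{\eta,\alpha}\leq(1-\eta)^{-1}\mu_{\vf|_J}=(1+\delta)\mu_{\vf|_J}$. Therefore~$\eta\notin U_-$, and likewise~$1-\eta\notin U_+$. If~$U_-$ and~$U_+$ covered~$[\eta,1-\eta]$, both would be non-empty, contrary to connectedness. Any point outside~$U_-\cup U_+$ gives~\eqref{Splitting}.

Iterating~\eqref{Splitting}, we obtain an interval filtration whose atoms of generation~$k$ have length at most~$(1-\eta)^k$. Take~$T$ from Theorem~\ref{Main} and set~$\psi(x)=\vf(T(x_1))$. Then~$\mu_\psi=\mu_\vf$. By~\eqref{TwoSided}, for each~$K$ we have~$\mu_{\psi|_K}\leq(1+\delta)\mu$, where~$\mu$ lies on one of the segments in~\eqref{Splitting}. Hence~$F(\mu_{\psi|_K})\leq(1+\omega(\delta))\tilde C\leq C'$.
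\end{proof}

Definition~\ref{Admissible} asks for concavity only along special segments. If~$\vf$ is monotone, one endpoint of such a segment is supported to the left of the other. This turns out to be enough.
\begin{Le}\label{Concavity}
Let~$2\leq p\leq3$. Let~$\mu_0$ and~$\mu_1$ be probability measures with finite~$p$-th moments, supported in~$(-\infty,c]$ and~$[c,\infty)$ respectively. Then~$G(\alpha)=\osc_p^p((1-\alpha)\mu_0+\alpha\mu_1)$ is concave on~$[0,1]$.
\end{Le}
\begin{proof}
Let~$X_0$ and~$X_1$ be independent random variables with laws~$\mu_0$ and~$\mu_1$. Put~$D=\bar\mu_1-\bar\mu_0\geq0$,~$m=\bar\mu_0+\alpha D$, and~$G_i(s)=\E|X_i-s|^p$. Since~$p\geq2$, the functions~$G_i$ are~$C^2$-smooth. We have~$G(\alpha)=\alpha G_1(m)+(1-\alpha)G_0(m)$, so
\begin{equation*}
G''(\alpha)=2D\big(G_1'(m)-G_0'(m)\big)+D\big(\alpha D\,G_1''(m)+(1-\alpha)D\,G_0''(m)\big).
\end{equation*}
Write~$x=X_1-m$ and~$y=X_0-m$. Then~$x\geq y$,~$\alpha D=-\E y$, and~$(1-\alpha)D=\E x$. Set
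\begin{equation*}
A=x|x|^{p-2}-y|y|^{p-2},\qquad B=x|y|^{p-2}-y|x|^{p-2},
\end{equation*}
with the convention~$0^0=1$. By independence,
\begin{equation*}
G''(\alpha)=pD\E\big(-2A+(p-1)B\big)=-pD\E\big((3-p)A+(p-1)(A-B)\big).
\end{equation*}
The term~$(3-p)A$ is non-negative because~$x\geq y$ and~$p\leq3$. Further,
\begin{equation*}
A-B=(x+y)\big(|x|^{p-2}-|y|^{p-2}\big).
\end{equation*}
Since~$x\geq y$, we have~$|x|\geq|y|$ when~$x+y>0$, and~$|x|\leq|y|$ when~$x+y<0$. As~$p\geq2$, this gives~$A-B\geq0$. Thus~$G''\leq0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Positive} and~\ref{Convex}]
Let~$\vf\in\BMO(I)$ be non-constant. By Lemma~\ref{Rearrangement}, we may assume that~$\vf$ is non-decreasing. We check that~$F=\osc_p^p$ is admissible for~$\vf$. Continuity in~$t$ holds since~$\vf\in L_p$, and concavity is Lemma~\ref{Concavity}.

Let~$\nu\leq(1+\delta)\mu$. After a shift,~$\bar\mu=0$. The measure~$\tau=(1+\delta)\mu-\nu$ has mass~$\delta$ and satisfies~$0\leq\tau\leq(1+\delta)\mu$. By H\"older's inequality,
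\begin{equation*}
|\bar\nu|=\Big|\int t\,d\tau(t)\Big|\leq\delta^{1-\frac1p}(1+\delta)^{\frac1p}\osc_p(\mu).
\end{equation*}
Therefore,
\begin{equation*}
\osc_p(\nu)\leq\Big(\int|t|^p\,d\nu(t)\Big)^{\frac1p}+|\bar\nu|\leq(1+\delta)^{\frac1p}\big(1+\delta^{1-\frac1p}\big)\osc_p(\mu),
\end{equation*}
and~$F$ is admissible. Lemma~\ref{Transference} now yields Theorem~\ref{Positive} and the inclusion~$\D_p(I)\subset\D_p(\T^n)$. The inclusions~$\D_p(\T^n)\subset\D_p(\R^n)\subset\D_p(I^n)$ are trivial, and~$\D_p(I^n)\subset\D_p(I)$ by Lemma~\ref{Rearrangement}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Weights}]
For~$p<\infty$ and~$p=\infty$, respectively, take
\begin{align*}
F(\mu)&=\Big(\int t\,d\mu\Big)^{\frac1p}\Big(\int t^{-\frac1{p-1}}\,d\mu\Big)^{1-\frac1p};\\
F(\mu)&=\log\int t\,d\mu-\int\log t\,d\mu=\min_{c>0}\int\Big(\frac tc-1-\log\frac tc\Big)\,d\mu.
\end{align*}
The first functional is a geometric mean of linear ones and the second is a minimum of linear ones, so both are concave. These linear functionals have non-negative integrands, so the first condition in Definition~\ref{Admissible} holds with~$\omega(\delta)=\delta$. The required continuity is clear. Finally,~$\sup_JF(\mu_{w|_J})$ equals~$[w]_{A_p(I)}^{1/p}$ in the first case and~$\log[w]_{A_\infty(I)}$ in the second, and Lemma~\ref{Transference} applies.
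\end{proof}

\section{Proof of Theorem~\ref{Negative}}\label{S4}
On the circle, an arc growing from any point eventually has the global average. Dobronravov, Stolyarov, and Zatitskii used this in Section~3 of~\cite{DSZ} to show that the average of a periodic function avoids the interior of the convex hull of certain forbidden sets. They also noted that such a statement fails on the interval, referring to a three-valued example in~\cite{SZ2}. The next lemma is a dual form of their stopping time argument. We give a direct proof.
\begin{Le}\label{Stopping}
Let~$\psi,u\in L_1(\T)$ and~$a>|\av{\psi}{\T}|$. Assume that~$u\leq0$ almost everywhere on~$\{|\psi|\leq a\}$, and that~$\av{u}{J}\leq0$ for every interval~$J$ with~$|J|<1$ and~$|\av{\psi}{J}|=a$. Then~$\av{u}{\T}\leq0$.
\end{Le}
\begin{proof}
Suppose~$\av{u}{\T}>0$. Then~$U(t)=\int_0^tu$ tends to~$+\infty$ as~$t\to+\infty$, and we may define~$W(s)=\min_{t\geq s}U(t)$. For~$s<t$ we have~$0\leq W(t)-W(s)\leq\int_s^t|u|$, so~$W$ is locally absolutely continuous. Since~$W(1)-W(0)=\av{u}{\T}$, we have~$W'>0$ on a set of positive measure.

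If~$W'(s)>0$, then~$U(t)\geq W(t)>W(s)$ for all~$t>s$. Hence~$W(s)=U(s)$ and
\begin{equation}\label{AllPositive}
\int_s^tu\geq W(t)-W(s)>0,\qquad t>s.
\end{equation}
For almost every such~$s$, this gives~$u(s)\geq W'(s)>0$, and therefore~$|\psi(s)|>a$. Fix one of these points that is also a Lebesgue point of~$\psi$. The continuous function~$t\mapsto|\av{\psi}{[s,t]}|$ exceeds~$a$ for~$t$ close to~$s$ and is less than~$a$ at~$t=s+1$. So it equals~$a$ at some~$t\in(s,s+1)$. Then~$\int_s^tu\leq0$, which contradicts~\eqref{AllPositive}.
\end{proof}

The counterexample takes three values. For~$m\in[0,1]$, put
\begin{equation*}
f(m)=\frac{(1+m)(1-m)^p+(1-m)(1+m)^p}{2},\qquad g(m)=\frac{(1-m)^p+(1+m)^p}{2}-m^p.
\end{equation*}
We have~$f(0)=1$,~$f(1)=0$, and~$0<g\leq2^{p-1}$ on~$[0,1)$. A probability measure~$\mu$ on~$\{-1,0,1\}$ with~$\mu(\{0\})=z$ assigns the masses~$\frac12(1-z\pm\bar\mu)$ to~$\pm1$. Consequently,
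\begin{equation}\label{ThreePoint}
\osc_p^p(\mu)=f(m)-zg(m),\qquad m=|\bar\mu|.
\end{equation}
For~$b\in(0,1)$, define a function on the line by
\begin{equation*}
\vf_b=\chi_{[1-q,1]}-\chi_{[0,q]},\qquad q=\tfrac{1-b}{2}.
\end{equation*}
Up to sign,~$\vf_{1/2}$ is the extremal function from~\cite{Lerner}.
\begin{Le}\label{LineNorm}
For any~$p\geq1$ and~$b\in(0,1)$,
\begin{equation*}
\|\vf_b\|_{p,\R}^p\leq\max\Big\{2^{-p}\max_{[0,1]}f,\ \max_{m\in[0,1]}\big(f(m)-b(1+m)g(m)\big)\Big\}.
\end{equation*}
\end{Le}
\begin{proof}
Let~$J$ be an interval, and let~$a_-,a_0,a_+$ be the measures of its subsets on which~$\vf_b$ equals~$-1,0,1$. If~$a_-a_+=0$, then~$\vf_b|_J$ takes at most two values, which differ by one. By~\eqref{ThreePoint} with~$z=0$ and scaling,~$\osc_p^p(\mu_{\vf_b|_J})\leq2^{-p}\max f$.

Otherwise,~$J\supset[q,1-q]$, so~$a_0\geq b$. With~$m=|a_+-a_-|/|J|$ and~$z=a_0/|J|$, we get
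\begin{equation*}
\frac{z}{1+m}=\frac{a_0}{a_0+2\max(a_-,a_+)}\geq\frac{b}{b+2q}=b,
\end{equation*}
and the estimate follows from~\eqref{ThreePoint}.
\end{proof}
We will see that on the circle the factor~$1+m$ in this bound is lost. This matters when the maximum is attained away from~$m=0$.

\begin{proof}[Proof of Theorem~\ref{Negative}]
Fix~$b\in(0,2^{-p})$. If~$p>3$, we also require~$b<\frac{p-3}{p-1}$. Put~$H=f-bg$ and~$H^*=\max_{[0,1]}H$.

\paragraph{The estimate on the line.} As~$m\to0+$,
\begin{equation*}
H(m)=1-b+bm^p+\frac p2\big(p-3-b(p-1)\big)m^2+O(m^4).
\end{equation*}
For~$p<2$, the leading non-constant term is~$bm^p$. For~$p>3$, it is the quadratic one. In both cases it is positive, so~$H^*>H(0)>0$. It follows that the continuous function~$H(m)-bmg(m)$ is less than~$H^*$ on all of~$[0,1]$: at~$0$ by the above, on~$(0,1)$ because~$g>0$, and at~$1$ because~$f(1)=0$. Moreover,
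\begin{equation*}
H^*\geq\max f-2^{p-1}b>\max f-\tfrac12\geq2^{-p}\max f.
\end{equation*}
By Lemma~\ref{LineNorm},~$\|\vf_b\|_{p,\R}^p<H^*$.

\paragraph{The estimate on the circle.} Fix~$m$ with~$H(m)=H^*$; necessarily~$m\in(0,1)$. Choose~$\rho>0$ such that
\begin{equation*}
\max\big\{\|\vf_b\|_{p,\R}^p,\ f(m)-g(m)\big\}<\rho^p<H^*.
\end{equation*}
Consider the convex function
\begin{equation*}
P(t)=|t-m|^p+\kappa(t-m),\qquad\kappa=\frac{(1+m)^p-(1-m)^p}{2}.
\end{equation*}
It is bounded from below (for~$p=1$, note that~$\kappa=m<1$), and
\begin{equation*}
P(\pm1)=f(m),\qquad P(0)=f(m)-g(m),\qquad P(m)=0.
\end{equation*}
Thus~$\Psi(t)=\min\{P(t),P(-t),f(m)\}$ is bounded and continuous, and~$\av{\Psi(\vf_b)}{I}=f(m)-bg(m)=H^*$.

Let~$\av{\psi}{\T}=0$ and~$\|\psi\|_{p,\T}\leq\rho$. If~$|t|\leq m$, then~$\Psi(t)\leq P(|t|)\leq\max\{P(0),P(m)\}<\rho^p$. If~$\av{\psi}{J}=\pm m$, then
\begin{equation*}
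\av{\Psi(\psi)}{J}\leq\av{P(\pm\psi)}{J}=\osc_p^p(\mu_{\psi|_J})\leq\rho^p.
\end{equation*}
Lemma~\ref{Stopping} with~$a=m$ and~$u=\Psi(\psi)-\rho^p$ gives~$\av{\Psi(\psi)}{\T}\leq\rho^p$.

Set~$\Phi(t)=\Psi(\rho t)$. The first supremum in the theorem is at most~$\rho^p$. The second one is at least~$H^*$, as the function~$\vf_b/\rho$ shows.
\end{proof}

\begin{Rem}\label{EpsNeeded}
For every~$p\in[2,3]$, Theorem~\ref{Positive} is false with~$\eps=0$. Indeed,~$f\leq f(0)=1$ by Lemma~\ref{Concavity} and symmetry, and~$g(m)\geq(1+m^2)^{p/2}-m^p\geq1$. So~$\|\vf_{1/2}\|_{p,I}^p=\frac12$ by Lemma~\ref{LineNorm}. Let~$\psi$ be a function on~$\T$ with the same distribution. Remove from~$\T$ an arc of small length~$h$ centered at a density point of~$\{\psi=0\}$. On the remaining arc,~$m=o(h)$ and~$z=\frac12-\frac h2+o(h)$. By~\eqref{ThreePoint},~$\|\psi\|_{p,\T}^p\geq\frac12+\frac h2+o(h)>\frac12$.
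\end{Rem}
\begin{Rem}\label{LernerLine}
For~$p=1$, we have~$f(m)=1-m^2$ and~$g(m)=1-m$, so~$\|\vf_{1/2}\|_{1,\R}=\frac12$. Since~$|\vf_{1/2}|=1$ on half of~$I$, the constant~$\frac12e^{4/e}$ is sharp on the line.
\end{Rem}

\section{Proof of Theorem~\ref{JN}}\label{S5}
We iterate the rising sun lemma, as in~\cite{Korenovskii} and~\cite{Lerner}. The gain comes from the first step, where Lemma~\ref{Stopping} is used. Throughout,~$\av{\psi}{\T}=0$ and~$\|\psi\|_{1,\T}=1$.

For~$\lambda>0$, let~$h_\lambda(t)$ stand for either of the functions~$\chi_{[\lambda,\infty)}(t)$ and~$2(t-\lambda)_+$. For any interval~$J$,
\begin{equation}\label{OneSided}
\av{h_\lambda(\psi)}{J}\leq\frac{\av{(\psi-a)_+}{J}}{\lambda-a},\qquad\text{provided }a<\lambda\text{ and }\av{\psi}{J}\leq\lambda.
\end{equation}
For the first function, this is Chebyshev's inequality. For the second, take the intervals~$J_i\subset J$ given by Lemma~\ref{RisingSun} at the level~$\lambda$:
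\begin{equation*}
2\int_J(\psi-\lambda)_+=\sum_i\int_{J_i}|\psi-\lambda|\leq\sum_i|J_i|=\sum_i\int_{J_i}\frac{\psi-a}{\lambda-a}\leq\int_J\frac{(\psi-a)_+}{\lambda-a}.
\end{equation*}
Let~$R(\lambda)$ be the larger of the two numbers~$\av{h_\lambda(|\psi|)}{\T}$. Note that~$h_\lambda(|t|)=h_\lambda(t)+h_\lambda(-t)$. Applying~\eqref{OneSided} to~$\psi$ and~$-\psi$ on~$I$, we get
\begin{equation}\label{Step}
R\Big(\lambda+\frac e2\Big)\leq\frac2e\av{(|\psi|-\lambda)_+}{\T}\leq\frac{R(\lambda)}{e},\qquad\lambda>0.
\end{equation}
\begin{Le}\label{FirstStep}
If~$1<\lambda\leq4$, then~$R(\lambda)\leq\beta(\lambda)$, where~$\beta(\lambda)=\dfrac{1+2\sqrt\lambda-\lambda}{2\lambda}$.
\end{Le}
\begin{proof}
Put~$a=\lambda-\sqrt\lambda>0$. If~$\av{\psi}{J}=a$, then~$\av{(\psi-a)_+}{J}\leq\frac12$ and~$\av{(-\psi)_+}{J}=\frac12(\av{|\psi|}{J}-a)$. We apply~\eqref{OneSided} to~$\psi$ with the levels~$a,\lambda$, and to~$-\psi$ with the levels~$0,\lambda$:
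\begin{equation*}
\av{h_\lambda(|\psi|)}{J}\leq\frac1{2\sqrt\lambda}+\frac{\av{|\psi|}{J}-a}{2\lambda}=\frac{\av{|\psi|}{J}+2\sqrt\lambda-\lambda}{2\lambda}.
\end{equation*}
By symmetry, the same bound holds if~$\av{\psi}{J}=-a$. The function
\begin{equation*}
u=h_\lambda(|\psi|)-\frac{|\psi|+2\sqrt\lambda-\lambda}{2\lambda}
\end{equation*}
is non-positive on~$\{|\psi|\leq a\}$, since~$h_\lambda(|\psi|)$ vanishes there and~$\lambda\leq4$. Lemma~\ref{Stopping} gives~$\av{u}{\T}\leq0$, and the claim follows from~$\av{|\psi|}{\T}\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{JN}]
Inequality~\eqref{JNCircle} is trivial for~$\lambda\leq1$. By~\eqref{Step} and Lemma~\ref{FirstStep}, it holds for all~$\lambda>1$ once we show that
\begin{equation}\label{Elementary}
\beta(\lambda)\leq e^{-\frac2e(\lambda-1)},\qquad1\leq\lambda\leq1+\frac e2.
\end{equation}
Write~$r=\sqrt\lambda$ and~$N=2-(r-1)^2$, so that~$\beta=N/(2\lambda)$. We have~$1.53<\sqrt{1+e/2}<1.54$. On our interval,~$N>1.7$ and~$r(r-1)<0.84$, whence
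\begin{equation*}
\lambda^2(\log\beta)''(\lambda)=1-\frac r{2N}-\Big(\frac{r(r-1)}{N}\Big)^2>1-\frac12-\frac14>0.
\end{equation*}
So~$\log\beta$ is convex, and it is enough to check~\eqref{Elementary} at the endpoints. We have~$\beta(1)=1$. At the right endpoint,~$N<1.72$, and~$\beta<\frac{1.72}{2+e}<\frac1e$ because~$0.72e<2$. This proves~\eqref{JNCircle}.

\paragraph{Sharpness of the factor.} The function equal to~$1$ and~$-1$ on the two halves of the circle has norm one and turns~\eqref{JNCircle} into an equality at~$\lambda=1$.

\paragraph{Sharpness of the exponent.} This is contained in Section~4 of~\cite{SZ}. With Theorem~\ref{Main}, their construction takes the following short form. Let~$\vf(x)=-\log x$ and~$\tau>0$. Build a filtration by splitting each atom~$[0,s]$ at~$e^{-\tau}s$ and bisecting all other atoms. Let~$\mu$ be a mixture of the distributions of~$\vf$ on the two children of an atom.

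If the atom is~$[0,s]$, then, up to a shift,~$\mu$ is obtained from~$(1-\alpha)\delta_0+\alpha e^{-t}\chi_{(0,\infty)}(t)\,dt$ by moving mass a distance at most~$\tau$. For the latter measure,~$\osc_1=2\alpha e^{-\alpha}\leq\frac2e$. On any other atom,~$\vf$ varies by at most~$\tau$. In both cases,~$\osc_1(\mu)\leq\frac2e+2\tau$.

If~$(1-\delta)\mu\leq\nu\leq(1+\delta)\mu$, then~$|\bar\nu-\bar\mu|\leq\delta\osc_1(\mu)$, and so~$\osc_1(\nu)\leq(1+2\delta)\osc_1(\mu)$. Therefore
\begin{equation*}
\|\vf\circ T\|_{1,\T}\leq(1+2\delta)\Big(\frac2e+2\tau\Big).
\end{equation*}
For this function, the left-hand side of~\eqref{JNCircle} equals~$e^{-1-\lambda}$ when~$\lambda>1$. Hence an admissible exponent cannot exceed~$\|\vf\circ T\|_{1,\T}$. Letting~$\delta,\tau\to0$ finishes the proof.
\end{proof}

\appendix
\section{Rearrangements in~$\BMO_p$}
A box is a product of bounded intervals. We use the rising sun lemma in the following form (see~\cite{Klemes} for~$n=1$ and~\cite{KLS} for general~$n$).
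\begin{Le}\label{RisingSun}
Let~$\vf$ be integrable on a box~$J\subset\R^n$, and let~$\av{\vf}{J}\leq\lambda$. There is an at most countable family of boxes~$J_i\subset J$ with disjoint interiors such that~$\av{\vf}{J_i}=\lambda$ for all~$i$ and~$\vf\leq\lambda$ almost everywhere on~$J\setminus\bigcup_iJ_i$.
\end{Le}
For~$n=1$, the next lemma goes back to Klemes~\cite{Klemes} and Shanin (see the appendix of~\cite{SZ}). We claim no novelty for it and include a proof, based on Klemes's method, that covers all~$p$ and~$n$.
\begin{Le}\label{Rearrangement}
Let~$p\geq1$ and~$\|\vf\|_{p,I^n}<\infty$. Let~$\vf^*$ be the non-decreasing function on~$I$ with the same distribution as~$\vf$. Then~$\|\vf^*\|_{p,I}\leq\|\vf\|_{p,I^n}$.
\end{Le}
\begin{proof}
Let~$J=[a,b]$ be an interval on which~$\vf^*$ is not essentially constant. Adding a constant and, if necessary, changing the sign of~$\vf$ and reflecting~$I$, we may assume~$\av{\vf^*}{J}=0\geq\av{\vf^*}{I}$. Then there is~$c\in[0,a]$ such that~$\vf^*$ has zero average over~$J'=[c,1]$.

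We first show that~$\av{|\vf^*|^p}{J}\leq\av{|\vf^*|^p}{J'}$. If~$J'\ne J$, then~$0<a<b<1$. Let~$l$ be the affine function that agrees with~$|t|^p$ at~$\vf^*(a)$ and~$\vf^*(b)$. The function~$|\vf^*|^p-l(\vf^*)$ is non-positive on~$J$ and non-negative on~$J'\setminus J$, so its average over~$J$ does not exceed its average over~$J'$. Both averages of~$l(\vf^*)$ equal~$l(0)$, and the inequality follows.

It remains to prove~$\av{|\vf^*|^p}{J'}\leq\|\vf\|_{p,I^n}^p$. This is clear if~$c=0$. Otherwise, put~$v=-\vf^*(c)>0$, and let~$E$ be the union of the boxes given by Lemma~\ref{RisingSun} for~$\vf$ on~$I^n$ at the level~$0$. Consider the signed measure
\begin{equation*}
\sigma=|E|\,\mu_{\vf|_E}-|J'|\,\mu_{\vf^*|_{J'}}.
\end{equation*}
Its first term is at most~$\mu_\vf$ and equals~$\mu_\vf$ on~$(0,\infty)$. The second term equals~$\mu_\vf$ on~$(-v,\infty)$ and vanishes on~$(-\infty,-v)$. So~$\sigma$ is non-negative on~$(-\infty,-v)$, non-positive on~$(-v,0]$, and zero on~$(0,\infty)$. Also,~$\int t\,d\sigma=0$. Therefore,
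\begin{equation*}
\int|t|^p\,d\sigma=\int\big(|t|^p+v^{p-1}t\big)\,d\sigma\geq0,\qquad v\big(|E|-|J'|\big)=\int(t+v)\,d\sigma\leq0.
\end{equation*}
We conclude that
\begin{equation*}
\int_{J'}|\vf^*|^p\leq\int_E|\vf|^p\leq\|\vf\|_{p,I^n}^p|E|\leq\|\vf\|_{p,I^n}^p|J'|.\qedhere
\end{equation*}
\end{proof}

\end{document}
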